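\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{The Arbitrarily Varying Multiple-Access Channel\\ with Minimal Conferencing and Non-Vanishing Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

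\begin{document}
\maketitle

\begin{abstract}
We determine the $\lambda$-capacity region of the arbitrarily varying multiple-access channel with conferencing encoders for every average error level $\lambda\in[0,1)$. Under random coding the formula holds for all channels. Under deterministic coding it holds for all channels that are not $(\X,\Y)$-symmetrizable, as soon as the number of conferencing bits tends to infinity, however slowly. This growth is needed: at vanishing error, a bounded conference is no better than none. The region found by Wiese and Boche remains the $\lambda$-capacity region for all $\lambda<1/4$. The constant $1/4$ is best possible, so the strong converse fails in general. Finally, $\log_2(1/\lambda)+2\log_2(1/\delta)+O(1)$ conferencing bits suffice to come within $\delta$ of their region for zero conferencing capacities with error $\lambda$, and we give a channel which needs that many.
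\end{abstract}

\section{Introduction}

Willems conferencing \cite{Wi} lets the two senders of a Multiple-Access Channel (MAC) exchange limited information about their messages before they transmit. Wiese and Boche \cite{WB} studied it for the Arbitrarily Varying MAC (AV-MAC), whose state an adversary may change from letter to letter. Their main theorem assumes that one conferencing capacity is positive. It states that the deterministic capacity region equals the random coding region $\C^*$ unless the channel is $(\X,\Y)$-symmetrizable, in which case nothing can be sent. The converse for $\C^*$ is a weak one. They also remark that $2\log_2 n$ conferencing bits suffice for derandomization at blocklength $n$.

Boche and Schaefer \cite{BS} later treated list decoding for this channel. They also showed that at a fixed error level, the amount of common randomness need not grow with the blocklength. For the AV-MAC without conferencing, the results of Jahn \cite{J}, Gubner \cite{G} and Ahlswede and Cai \cite{AC} were completed by Pereg and Steinberg \cite{PS}, in a model where an encoder of rate zero may randomize locally. To our knowledge, two questions have remained open. Which rates are achievable if an error $\lambda>0$ is tolerated? And how much conferencing is really needed?

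We answer the first question by an outage formula. The encoders choose their input distribution at random, and for every state distribution the chosen one must support the rate pair with probability at least $1-\lambda$. This gains nothing for $\lambda<1/4$, but it can gain at $\lambda=1/4$. For the second question, we replace the hypothesis of \cite{WB} by the requirement that the number $V$ of conference outcomes tends to infinity, and we show that this cannot be weakened. For fixed $V$ and a rate gap $\delta$, the error can be made $O(1/(\delta^2V))$. This order is optimal in both parameters, even for iterative protocols.

Several of our tools are known. The direct parts combine Willems' reduction to a common message, threshold decoding in the manner of \cite{BBT}, and Ahlswede's elimination technique \cite{A78}. The idea of keeping only a constant number of component codes is taken from \cite{BS}. The converse sorts messages by the channels on which they are decodable, in the spirit of Ahlswede and Wolfowitz's work on single-user compound channels \cite{AW}. It then uses the wringing technique of Dueck and Ahlswede \cite{D,A82} and a change of measure as in \cite{TW}. We arrange these steps so that one input distribution serves all the channels at once.

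Section \ref{sec:set} contains the model and the theorems. The direct parts are proved in Section \ref{sec:dir} and the converses in Section \ref{sec:conv}. Section \ref{sec:disc} gives the two extremal examples. It also shows that our converse answers a question of Han and Yagi \cite{HY} on mixed MACs.

\textit{Notation:} Logarithms are natural unless a base is shown. We write $[1,m]=\{1,\ldots,m\}$, $a\wedge b=\min(a,b)$ and $a^+=\max(a,0)$. For a pair $R$, the expressions $R-\delta$ and $R^+$ are taken componentwise. $\P(\cdot)$ is the set of Borel probability measures on a compact metric space. With the weak topology it is again compact and metrizable.

\section{Problem Setting}\label{sec:set}

\subsection{The Main Coding Problems}

Let $\X,\Y,\Z,\S$ be finite. An AV-MAC $\W$ is given by stochastic matrices $W(z|x,y|s)$, $s\in\S$, and acts on words by
\[
 W^n(\z|\x,\y|\s)=\prod_{m=1}^nW(z_m|x_m,y_m|s_m).
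\]
For $q\in\P(\S)$ put $W_q(z|x,y)=\sum_sq(s)W(z|x,y|s)$.

The encoders hold independent uniform messages $j\in[1,M_1]$ and $k\in[1,M_2]$. In round $i$ of a conference, encoder $\nu$ sends the other encoder a symbol from $[1,V_{\nu,i}]$. This symbol is a function of its message and of the symbols it received in earlier rounds. Put $V_\nu=\prod_iV_{\nu,i}$. We call the sequence of all exchanged symbols the \emph{transcript}. Induction over the rounds shows:
\begin{itemize}
\item[(F1)] The message pairs with a given transcript form a product set.
\item[(F2)] There are at most $V_1V_2$ transcripts. At most $V_1$ occur for a fixed $k$, and at most $V_2$ for a fixed $j$.
\end{itemize}

A \emph{deterministic code} consists of a conference, two encoding functions and a decoder $\Phi:\Z^n\to[1,M_1]\times[1,M_2]$. Each codeword is a function of the encoder's own message and the transcript. The \emph{rates} are $\frac1n\log M_\nu$. We write $P_e(\s)$ for the error probability under $\s\in\S^n$, averaged over the messages, and call $\max_\s P_e(\s)$ the \emph{error}. A \emph{random code} is a finite family of deterministic codes with the same message sets, indexed by a random variable $G$ independent of the messages. In this case $P_e(\s)$ is also averaged over $G$.

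\begin{defn}
A \emph{budget} is a sequence $\V=(V_1(n),V_2(n))$ of pairs of positive integers for which the limits $C_\nu=\lim\frac1n\log V_\nu(n)$ exist and are finite. Let $\lambda\in[0,1)$. A pair $R=(R_1,R_2)\geq0$ is \emph{$\lambda$-achievable} if for all $\delta>0$ and all large $n$ there is a code with $V_\nu\le V_\nu(n)$, rates at least $R-\delta$ and error at most $\lambda+\delta$. These pairs form the region $\C_d(\V,\lambda)$ for deterministic codes and $\C_r(\V,\lambda)$ for random codes.
\end{defn}

The setting of \cite{WB} is $\lambda=0$ and $V_\nu(n)=\lfloor e^{nC_\nu}\rfloor$.

Let $\Pi=\P(\P(\X)\times\P(\Y))$. Given $p\in\Pi$ and $q\in\P(\S)$, let $U$ have law $p$. Draw $X$ and $Y$ independently from the two components of $U$, and let $Z$ be the output of $W_q$. Define $I_i=I_i(p,q)$ and $\Delta_i=\Delta_i(p,q)$ by
\begin{align*}
 I_1&=I(X;Z|Y,U),&\Delta_1&=I_1+C_1-R_1,\\
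 I_2&=I(Y;Z|X,U),&\Delta_2&=I_2+C_2-R_2,\\
 I_3&=I(X,Y;Z|U),&\Delta_3&=I_3+C_1+C_2-R_1-R_2,\\
 I_4&=I(X,Y;Z),&\Delta_4&=I_4-R_1-R_2.
\end{align*}
Each $I_i$ is jointly continuous, concave in $p$ and convex in $q$. Put $\Delta=\min_i\Delta_i$, and let $\R(p,q)$ be the set of $R\ge0$ with $\Delta(p,q)\ge0$. If $|I_i(p,q)-I_i(p',q')|\le\gamma$ for all $i$, then
\begin{equation}\label{eq:cont}
 R\in\R(p,q)\quad\Longrightarrow\quad(R-\gamma)^+\in\R(p',q').
\end{equation}

\begin{defn}
$\C^*(\lambda)$ is the set of $R$ for which there is a $\mu\in\P(\Pi)$ with
\begin{equation}\label{eq:outage}
 \mu\{p:R\notin\R(p,q)\}\le\lambda\qquad\text{for all }q\in\P(\S).
\end{equation}
We put $\C^*=\C^*(0)$.
\end{defn}

Applying \eqref{eq:outage} to a countable dense set of $q$ gives $\C^*=\bigcup_p\bigcap_q\R(p,q)$. This is the region $\C^*(\S,C_1,C_2)$ of \cite{WB}. Indeed, that region is closed and uses the finitely supported $p$, which are dense in $\Pi$.

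\begin{thm}\label{thm:rand}
For every $\W$, every budget and every $\lambda\in[0,1)$, we have $\C_r(\V,\lambda)=\C^*(\lambda)$.
\end{thm}

Deterministic coding depends on symmetrizability.

\begin{defn}[\cite{E,G,H}]
A single-user Arbitrarily Varying Channel (AVC) $W(z|a|s)$ is \emph{$\ell$-symmetrizable} if there is a stochastic matrix $\sigma$ such that
\[
 \sum_sW(z|a_0|s)\,\sigma(s|a_1,\ldots,a_\ell)
\]
is symmetric in $a_0,\ldots,a_\ell$. For $\ell=1$ we just say \emph{symmetrizable}. The \emph{order} of the AVC is the supremum of these $\ell\geq1$, or $0$ if there is none.

Let $L$ be the order of $\W$ as an AVC with input alphabet $\X\times\Y$. Then $\W$ is \emph{$(\X,\Y)$-symmetrizable} if $L\ge1$. Let $\W^y$ be the AVC with input alphabet $\X$ obtained by fixing $y$. Then $\W$ is \emph{$\X$-symmetrizable} if one and the same $\sigma$ symmetrizes all $\W^y$. \emph{$\Y$-symmetrizability} is defined analogously.
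\end{defn}

\begin{thm}\label{thm:det}
Let $V_1(n)V_2(n)\to\infty$ and $\lambda\in[0,1)$.
\begin{enumerate}
\item If $\W$ is not $(\X,\Y)$-symmetrizable, then
\[
 \C_d(\V,\lambda)=\C^*(\lambda).
\]
\item In general, $\C_d(\V,\lambda)=\{(0,0)\}$ if $L=\infty$ or $\lambda<L/(L+1)$. Otherwise
\[
 \C^*\bigl(1-(L+1)(1-\lambda)\bigr)\subset\C_d(\V,\lambda)\subset\C^*(\lambda).
\]
\end{enumerate}
One round of conferencing suffices for the direct parts.
\end{thm}

The next theorem says how far the weak converse of \cite{WB} can be strengthened.

\begin{thm}\label{thm:quarter}
\begin{enumerate}
\item $\C^*(\lambda)=\C^*$ for $\lambda<1/4$. If $C_1=C_2=0$, this holds for $\lambda<1/3$.
\item These statements can fail at $\lambda=1/4$ and $\lambda=1/3$, respectively, even if $\W$ is not $(\X,\Y)$-symmetrizable.
\item The closure of $\bigcup_{\lambda<1}\C^*(\lambda)$ is $\bigcap_q\bigcup_p\R(p,q)$. Thus $\C^*(\lambda)=\C^*$ for all $\lambda<1$ if and only if the union and the intersection in $\C^*$ can be exchanged.
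\end{enumerate}
\end{thm}

To describe the remaining budgets, put $\underline I_i(p)=\int\min_qI_i(\delta_u,q)\,dp(u)$, where $\delta_u$ is the point mass at $u$, and
\[
 \J=\bigcup_{p\in\Pi}\{R\ge0:\ R_1\le\underline I_1(p),\ R_2\le\underline I_2(p),\ R_1+R_2\le\underline I_3(p)\}.
\]
Let $r_1=0$ if every $\W^y$ is symmetrizable, and otherwise
\[
 r_1=\max_{y}\max_{P_X}\min_qI(X;Z|Y=y).
\]
Define $r_2$ by exchanging the encoders. Let $\C^0=\J$ if $\W$ has none of the three symmetrizability properties. Otherwise let
\[
 \C^0=([0,r_1]\times\{0\})\cup(\{0\}\times[0,r_2]).
\]
In the latter case at least one of $r_1,r_2$ is zero.

\begin{thm}\label{thm:bdd}
If $V_1(n)V_2(n)$ does not tend to infinity, then $\C_d(\V,0)=\C^0$.
\end{thm}

\begin{rem}
Theorems \ref{thm:det} and \ref{thm:bdd} give the capacity region for every channel and every budget. This includes the cases without conferencing left open in \cite[Remark 9]{WB}. They are treated in \cite{PS} with local randomization at the encoder of rate zero. Our encoders are strictly deterministic, as in \cite{WB}.
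\end{rem}

\begin{thm}\label{thm:bits}
Let $C_1=C_2=0$. In each statement, $V$ is any fixed positive integer and $n$ is sufficiently large.
\begin{enumerate}
\item If $\W$ is not $(\X,\Y)$-symmetrizable, there is a constant $c=c(\W)$ such that for all $R\in\C^*$ and $\delta\in(0,1]$, some deterministic code with $V_1=V$, $V_2=1$ and rates at least $R-\delta$ has error at most $c/(\delta^2V)$.
\item If $R\notin\C^0$, there are $c',\delta_0>0$, depending only on $\W$ and $R$, such that every deterministic code with $V_1V_2\le V$ and rates at least $R-\delta_0$ has error at least $c'/V$.
\item There are a channel with none of the three symmetrizability properties and an $R\in\C^*$ such that for all $\delta\in(0,1/80]$, every deterministic code with $V_1V_2\le V$ and rates at least $R-\delta$ has error at least
\[
 \frac1{100}\wedge\frac1{2\cdot10^6\,\delta^2V}.
\]
\end{enumerate}
\end{thm}

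\begin{rem}
By 3), $\J$ can be strictly smaller than $\C^*$ for $C_1=C_2=0$. The reason is that without a conference the adversary knows the time-sharing sequence. In the summary of earlier results in \cite[Theorem 8, item 1]{WB}, the region $\C^*(\S,0,0)$ should therefore be replaced by $\J$, which is how the result is stated in \cite{PS}.
\end{rem}

\subsection{Related Coding Results}

We use two coding theorems from the literature.

\begin{thm}[\cite{CN} for order $0$, \cite{H} in general]\label{thm:H}
Let an AVC have finite order $L$, and let $\eta>0$. There are deterministic codes with arbitrarily many messages whose decoder outputs a list of at most $L+1$ messages, and for which the average probability that the list misses the message is at most $\eta$ for every state sequence.
\end{thm}

In fact, the capacity for this list size equals the random coding capacity. The latter is positive, since otherwise some $W_q$ would not depend on its input, and $\sigma=q$ would give $L=\infty$.

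\begin{thm}[\cite{J,AC}, in the form stated in \cite{PS}]\label{thm:J}
If $\W$ has none of the three symmetrizability properties, its deterministic capacity region without conferencing is $\J$.
\end{thm}

\section{The Direct Parts}\label{sec:dir}

We first construct a constant number of codes for one input distribution. Mixing such families gives Theorem \ref{thm:rand}. A prefix then tells the receiver which code is in use.

\subsection{A Constant Number of Codes}

\begin{lem}\label{lem:sample}
Fix $N$, $a\geq0$ and $\zeta>0$. For each $n$, let $\Gamma_1,\ldots,\Gamma_N$ be i.i.d., and consider a family of at most $e^{an}$ functions $g\ge0$ with $\EE g(\Gamma_1)\le e^{-2\zeta n}$. With probability tending to one, for every $g$ at most $a/\zeta$ indices $\kappa$ satisfy $g(\Gamma_\kappa)>e^{-\zeta n}$.
\end{lem}

\begin{proof}
Let $\ell=\lfloor a/\zeta\rfloor+1$. By Markov's inequality and the union bound, the claim fails with probability at most $e^{an}2^Ne^{-\ell\zeta n}$, which tends to zero.
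\end{proof}

Given $R\geq0$ and $\gamma\in(0,1]$, put
\[
 M_{0\nu}=\lceil e^{n((R_\nu\wedge C_\nu)-\gamma)}\rceil,\qquad M'_\nu=\lceil e^{n((R_\nu-C_\nu)^+-\gamma)}\rceil.
\]
An \emph{$(R,\gamma)$-code} is a deterministic code with message sets $[1,M_{0\nu}]\times[1,M_\nu']$, in which each encoder tells the other the first component of its message. Its rates are at least $R-2\gamma$. For large $n$ it respects the budget, since $M_{0\nu}=1$ if $C_\nu=0$.

\begin{lem}\label{lem:codes}
Let $b=4(|\Z|+1)$, $\beta=40b\log|\S|$ and $\zeta=\gamma^2/(40b)$. Fix $N$ and a finitely supported $p\in\Pi$. For large $n$ there are $N$ $(R,\gamma)$-codes with the following property. Whenever the type $q$ of $\s$ satisfies $R\in\R(p,q)$, all but at most $\beta/\gamma^2$ of them have $P_e(\s)\le e^{-\zeta n}$.
\end{lem}

\begin{proof}
After the conference, the encoders share a message $j_0$ with $M_{01}M_{02}$ values and hold private messages $j_\nu\in[1,M'_\nu]$. Draw the words $\mathbf u(j_0)$ independently with i.i.d.\ letters of law $p$. Given these, draw all letters of all words $\x(j_0,j_1)$ and $\y(j_0,j_2)$ independently from the two components of the corresponding letter of $\mathbf u(j_0)$.

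Call a type $q$ \emph{admissible} if $R\in\R(p,q)$. With $P_q$ the law of $(U,X,Y,Z)$, define
\[
 \iota^q_1=\log\frac{W_q(z|x,y)}{P_q(z|y,u)},\quad
 \iota^q_2=\log\frac{W_q(z|x,y)}{P_q(z|x,u)},\quad
 \iota^q_3=\log\frac{W_q(z|x,y)}{P_q(z|u)},\quad
 \iota^q_4=\log\frac{W_q(z|x,y)}{P_q(z)},
\]
with the value $-\infty$ if the numerator or denominator vanishes. A triple $(j_0,j_1,j_2)$ \emph{passes} for $q$ if, for all $i$, the sum of $\iota_i^q$ along its words and the output is at least $n(I_i(p,q)-\gamma/2)$. The decoder looks for a unique triple that passes for some admissible $q$.

\emph{The transmitted triple.} Let $\s$ have admissible type $q$, and let $\iota=\iota_i^q$. Under $P_q$ we have $\EE e^{-\iota}\le1$ and $\EE e^{\iota}\le|\Z|$. For $0\le t\le1/2$,
\[
 e^{-t\iota}\le1-t\iota+\tfrac12t^2\iota^2e^{|\iota|/2}\le1-t\iota+4t^2e^{|\iota|},
\]
so $\EE e^{-t\iota}\le\exp(-tI_i+bt^2)$. The inequality of arithmetic and geometric means gives
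\[
 \prod_{m=1}^n\EE[e^{-t\iota}\mid s_m]\le(\EE e^{-t\iota})^n.
\]
By Chernoff's bound with $t=\gamma/(4b)$, the transmitted triple fails to pass with probability at most $4e^{-n\gamma^2/(16b)}$.

\emph{The other triples.} A wrong triple is of kind $1$ if only $j_1$ is wrong, of kind $2$ if only $j_2$ is wrong, of kind $3$ if both are wrong but $j_0$ is right, and of kind $4$ if $j_0$ is wrong. Let $q$ be any admissible type. For a triple of kind $i$, the exponential of the sum of $\iota_i^q$ has expectation at most $1$. So the triple passes for $q$ with probability at most $e^{-n(I_i(p,q)-\gamma/2)}$.

There are at most $16e^{n(I_i(p,q)-\gamma)}$ triples of kind $i$. For $i\le3$ this follows from $\Delta_i\ge0$, because $j_\nu$ can only be wrong if $M_\nu'>1$, and then $M_\nu'\le2e^{n(R_\nu-C_\nu-\gamma)}$. Kind $4$ only occurs if some $M_{0\nu}>1$. The total number of triples is then at most $16e^{n(R_1+R_2-\gamma)}$, and we use $\Delta_4\ge0$.

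Hence for large $n$ and all $\s$ of admissible type,
\[
 \EE P_e(\s)\le4e^{-n\gamma^2/(16b)}+64(n+1)^{|\S|}e^{-n\gamma/2}\le e^{-2\zeta n}.
\]
Now apply Lemma \ref{lem:sample} with $a=\log|\S|$ to $N$ independent codebooks.
\end{proof}

\subsection{Mixing Input Distributions}

\begin{lem}\label{lem:mix}
Let $R\in\C^*(\lambda)$, $\gamma\in(0,1]$, $\eta>0$ and $R'=(R-\gamma)^+$. For every sufficiently large $N$ and then all large $n$, there are $N$ $(R',\gamma)$-codes whose mean value of $P_e(\s)$ is at most $\lambda+\eta$ for every $\s$.
\end{lem}

\begin{proof}
Let $\mu$ satisfy \eqref{eq:outage}. By compactness there are a Borel partition $\Pi_1,\ldots,\Pi_r$ of $\Pi$ and finitely supported $p_1,\ldots,p_r$ with $|I_i(p,q)-I_i(p_l,q)|\le\gamma$ for all $p\in\Pi_l$ and all $i,q$. By \eqref{eq:cont}, for each $q$ the cells with $R'\notin\R(p_l,q)$ have total measure at most $\lambda$.

Write $N=\sum_lN_l$ with $|N_l-N\mu(\Pi_l)|\le1$, and take $N_l$ codes from Lemma \ref{lem:codes} for $R'$ and $p_l$. The mean value of $P_e(\s)$ is at most
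\[
 \lambda+\frac{r(1+\beta/\gamma^2)}{N}+e^{-\zeta n}.\qedhere
\]
\end{proof}

These codes have rates at least $R-3\gamma$. Choosing one of them uniformly at random proves the direct part of Theorem \ref{thm:rand}.

\subsection{A Short Prefix}

Theorem \ref{thm:H} does not say how small the error can be for a prescribed number of messages. We need such a bound for Theorem \ref{thm:bits}.

\begin{lem}\label{lem:prefix}
For every non-symmetrizable AVC there is a $\beta_0$ such that for all $N$ and $\eta>0$, some deterministic code with $N$ messages has error at most $\beta_0/N+\eta$.
\end{lem}

\begin{proof}
Theorem \ref{thm:H} gives an inner code of some length $n_0$ with at least $16$ messages and error at most $1/16$. Assign to each of the $N$ messages an independent uniform string of $t$ inner messages. Decode the $t$ blocks separately, and output a message whose string agrees best with the result.

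With probability tending to one as $t\to\infty$, any two strings agree in fewer than $t/4$ places. Decoding is then correct unless more than $t/4$ blocks are wrong. For a fixed state sequence and a random string, the block errors are independent and each has probability at most $1/16$. By Hoeffding's inequality, more than $t/4$ of them occur with probability at most $e^{-t/16}$. Lemma \ref{lem:sample} with $\zeta=1/32$ now yields strings for which the error is at most $32n_0\log|\S|/N+e^{-t/32}$.
\end{proof}

\subsection{From Random to Deterministic Codes}

\emph{Theorem \ref{thm:det}.} Let $L<\infty$, let $\lambda'=1-(L+1)(1-\lambda)\ge0$, and let $0\neq R\in\C^*(\lambda')$. Fix small $\gamma,\eta>0$. By Theorem \ref{thm:H}, choose a list code over $\X\times\Y$ with error at most $\eta$, whose number $N$ of messages is large enough for Lemma \ref{lem:mix} at level $\lambda'$. We call its messages \emph{keys}. Its length does not depend on $n$. Index the codes of Lemma \ref{lem:mix} by the keys.

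One encoder includes a key $\kappa\in[1,N]$ in its message and passes it to the other encoder, in addition to the conference of the $(R',\gamma)$-codes. This fits into the budget for large $n$. Indeed, if some $C_\nu>0$, then encoder $\nu$ has exponentially much room left. If $C_1=C_2=0$, the conference is otherwise empty and one of the $V_\nu(n)$ is at least $N$.

The encoders jointly send the codeword of $\kappa$ and then use code number $\kappa$. The receiver list-decodes the prefix and decodes the rest once for each key on the list. This produces at most $L+1$ message pairs. By the union bound, the true pair is missing with average probability at most $\lambda'+2\eta$ for every state sequence. The rate loss from the prefix tends to zero. If $L=0$, we are done.

If $L\ge1$, pad all lists to exactly $L+1$ pairs. For each output word $\z$ independently, choose $\Phi(\z)$ uniformly from its list. Let $M$ be the number of message pairs, which is exponential in $n$ when $\gamma$ is small. For a fixed state sequence, the success probability is a sum over $\z$ of independent terms, with mean at least $(1-\lambda'-2\eta)/(L+1)$. The terms lie in intervals $[0,c_\z]$ with $c_\z\le(L+1)/M$ and $\sum_\z c_\z\le1$. By Hoeffding's inequality, the sum falls $\eta$ below its mean with probability at most $\exp(-2\eta^2M/(L+1))$. There are only exponentially many state sequences, so some decoder has error at most $\lambda+3\eta$.

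\emph{Theorem \ref{thm:bits}, part 1).} Use the same concatenation with $N=V$ and $\gamma=\delta/4$. By \eqref{eq:cont} there is a finitely supported $p$ with $R'=(R-\gamma)^+\in\R(p,q)$ for all $q$. Take the codes from Lemma \ref{lem:codes} for $R'$ and $p$, and the prefix from Lemma \ref{lem:prefix} with $\eta=1/V$. For large $n$ the rates are at least $R-\delta$, and the error is at most $(\beta_0+2+16\beta/\delta^2)/V$.

\emph{Theorem \ref{thm:bdd}.} In view of Theorem \ref{thm:J} and by symmetry, it remains to achieve $(r_1,0)$ without conferencing when $r_1>0$. Let $\W^{y_0}$ be non-symmetrizable, and let $y$ and $P_X$ attain $r_1$. Take the prefix from Lemma \ref{lem:prefix} for $\W^{y_0}$. Take the codes from Lemma \ref{lem:codes} with $p$ concentrated at $(P_X,\delta_y)$. Encoder 2 sends $y_0$ during the prefix and $y$ afterwards, so it need not know the key. For large $N$ the error is as small as we wish.

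\section{Converses}\label{sec:conv}

\subsection{Random Coding}\label{sec:randconv}

For a random code, let $\Omega=(G,J,K)$ consist of the code index and the two messages. For a value $\omega$ of $\Omega$ and a stochastic matrix $W'$ from $\X\times\Y$ to $\Z$, let $\pi(\omega,W')$ be the probability of correct decoding given $\omega$ over the memoryless channel $W'$. Define $I_i(p,W')$, $\Delta(p,W')$ and $\R(p,W')$ with $W'$ in place of $W_q$. The following lemma is proved in the Appendix. Its point is that $p_A$ does not depend on $W'$.

\begin{lem}\label{lem:subset}
Let $\alpha\in(0,1)$. There is a sequence $\epsilon_n\to0$, depending only on $\alpha$ and the alphabets, with the following property. For every random code of blocklength $n$ and every set $A$ with $\PP[\Omega\in A]\ge\alpha$, there is a $p_A\in\Pi$ such that
\begin{align*}
 \tfrac1n\log(M_1/V_1)&\le I_1(p_A,W')+\epsilon_n,&
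 \tfrac1n\log(M_2/V_2)&\le I_2(p_A,W')+\epsilon_n,\\
 \tfrac1n\log\bigl(M_1M_2/(V_1V_2)\bigr)&\le I_3(p_A,W')+\epsilon_n,&
 \tfrac1n\log(M_1M_2)&\le I_4(p_A,W')+\epsilon_n
\end{align*}
for every $W'$ which satisfies $\pi(\omega,W')\ge\alpha$ for all $\omega\in A$.
\end{lem}

Let $R\in\C_r(\V,\lambda)$. For a finite set $Q\subset\P(\S)$ and $\eta\in(0,1)$, let $\mathcal M(Q,\eta)$ be the set of $\mu\in\P(\Pi)$ with
\[
 \mu\{p:\Delta(p,q)\ge-\eta\}\ge1-\lambda-3\eta\qquad\text{for all }q\in Q.
\]
We claim that this set is not empty.

Put $\alpha=\eta2^{-|Q|}$. Take a random code of large blocklength with rates at least $R-\eta/4$ and error at most $\lambda+\eta$. The memoryless channel $W_q$ is an average over state sequences, so $\EE\pi(\Omega,W_q)\ge1-\lambda-\eta$. Therefore
\[
 \PP[\pi(\Omega,W_q)\ge\alpha]\ge1-\lambda-2\eta.
\]
Sort the values $\omega$ into classes according to the set $\{q\in Q:\pi(\omega,W_q)\ge\alpha\}$. The classes of probability below $\alpha$ have total probability at most $\eta$. For any other class $A$, Lemma \ref{lem:subset} gives $\Delta(p_A,q)\ge-\eta$ for all $q$ in its set, provided $n$ is large. Choose $p_A$ arbitrarily for the small classes. Then $\sum_A\PP[\Omega\in A]\,\delta_{p_A}$ lies in $\mathcal M(Q,\eta)$, which proves the claim.

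The sets $\mathcal M(Q,\eta)$ are closed by the portmanteau theorem. They shrink as $Q$ grows and $\eta$ decreases. By compactness they have a common element $\mu$. Letting $\eta\downarrow0$ for each fixed $q$ gives \eqref{eq:outage}. This completes the proof of Theorem \ref{thm:rand}.

\subsection{The Range of the Strong Converse}

We prove parts 1) and 3) of Theorem \ref{thm:quarter}. Part 2) is Example \ref{ex:quarter} below.

Let $R\notin\C^*$. The functions $f_i(p)=\min_q\Delta_i(p,q)$ are continuous and concave, and $\max_p\min_if_i(p)<0$. The minimax theorem gives a probability vector $(a_1,\ldots,a_4)$ with
\[
 \max_p\ \min_{q_1,\ldots,q_4}\ \sum_ia_i\Delta_i(p,q_i)=\max_p\sum_ia_if_i(p)<0.
\]
The sum on the left is concave in $p$ and convex in $(q_1,\ldots,q_4)$. A second application of the minimax theorem gives $q_1,\ldots,q_4$ which make it negative for all $p$. Thus every $p$ has $R\notin\R(p,q_i)$ for some $i$. For any $\mu$, one of these four events has measure at least $1/4$, so $R\notin\C^*(\lambda)$ for $\lambda<1/4$. If $C_1=C_2=0$, then $\Delta_4\ge\Delta_3$, and the same argument works with three constraints. This proves 1).

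The set $\bigcap_q\bigcup_p\R(p,q)$ is closed and contains $\C^*(\lambda)$ for all $\lambda<1$. Conversely, let $R$ belong to it and let $\gamma>0$. Choose a finite $Q\subset\P(\S)$ such that every $q$ can be replaced by a member of $Q$ while changing each $I_i$ by at most $\gamma$, uniformly in $p$. For $q\in Q$ choose $p_q$ with $R\in\R(p_q,q)$. By \eqref{eq:cont}, the measure $|Q|^{-1}\sum_{q\in Q}\delta_{p_q}$ shows that $(R-\gamma)^+\in\C^*(1-1/|Q|)$. This proves 3).

\subsection{Deterministic Coding}

We use the symmetrization argument of \cite{E,H} in the following form. Let $J_0,\ldots,J_\ell$ be independent and uniform on $M$ messages. Suppose that $J_0$ is sent, that the state sequence is drawn depending only on $J_1,\ldots,J_\ell$, and that the conditional law of the output is symmetric in $J_0,\ldots,J_\ell$. Then the decision equals each $J_i$ with the same probability. The number of $i$ for which it does so is at most one plus the number of pairs $i<i'$ with $J_i=J_{i'}$. Taking expectations,
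\begin{equation}\label{eq:sym}
 \PP[J_0\text{ is decoded}]\le\frac1{\ell+1}+\frac{\ell}{2M}.
\end{equation}
For $\ell=1$ and $M\ge2$, the error is therefore at least $1/4$.

\subsubsection{If the budget tends to infinity}
Theorem \ref{thm:rand} gives $\C_d(\V,\lambda)\subset\C^*(\lambda)$. If $\W$ is $\ell$-symmetrizable over $\X\times\Y$, apply $\sigma$ letter by letter to the codewords of $\ell$ random message pairs. For $R\ne0$ we have $M_1M_2\to\infty$, so \eqref{eq:sym} forces $\lambda\ge\ell/(\ell+1)$. This completes the proof of Theorem \ref{thm:det}.

\subsubsection{If there is no conference}
Suppose that along some sequence of blocklengths there are codes without conferencing, with error tending to zero and rates at least $R-o(1)$. We show that $R\in\C^0$.

Let $u_m$ be the pair of laws of the $m$-th input letters, and let $p_n=\frac1n\sum_m\delta_{u_m}$. For each $i\le3$, let the states be independent, with the $m$-th law minimizing $I_i(\delta_{u_m},\cdot)$. Fano's inequality, applied as in the usual MAC converse, bounds $R_1$, $R_2$ and $R_1+R_2$ by $\underline I_i(p_n)+o(1)$ for $i=1,2,3$, respectively. Passing to a limit point of $p_n$ gives $R\in\J$.

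Now let $\W$ have one of the three symmetrizability properties. Apply \eqref{eq:sym} to the message of encoder 1, the message of encoder 2, or the pair, as appropriate. It shows that $M_1=1$ or $M_2=1$ once the error is below $1/4$. By symmetry we may assume that $M_2=1$ along a subsequence. Then $R_2=0$, and encoder 2 sends a fixed word $\y$.

If every $\W^y$ is symmetrizable, use the matrix symmetrizing $\W^{y_m}$ at time $m$. Then \eqref{eq:sym} gives $M_1=1$, so $R_1=0$. Otherwise, let the $m$-th state law minimize the capacity of $W_q(\cdot|\cdot,y_m)$. Fano's inequality gives
\[
 R_1\le\max_y\min_q\max_{P_X}I(X;Z|Y=y),
\]
and the right-hand side is $r_1$ by the minimax theorem.

\subsubsection{If the conference is bounded}
Let $R\notin\C^0$. By the preceding step there are $c',\delta_0>0$ such that, for large $n$, every code without conferencing and with rates at least $R-2\delta_0$ has error at least $c'$.

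Consider a code with $V_1V_2\le V$ and rates at least $R-\delta_0$. Some transcript has probability at least $1/V$. By (F1), its message pairs form a code without conferencing, with at least $M_\nu/V$ messages for encoder $\nu$. The error of this subcode is at most $V$ times that of the whole code. So the whole code has error at least $c'/V$ for large $n$. This is part 2) of Theorem \ref{thm:bits}. It also completes the proof of Theorem \ref{thm:bdd}, since there $V_1(n)V_2(n)$ is bounded along a subsequence.

\section{Discussion and Conclusion}\label{sec:disc}

We begin with the two examples that show the sharpness of our bounds. In the first, each rate constraint has its own worst state. The encoders can protect any three of the constraints, but not all four.

\begin{ex}\label{ex:quarter}
Let $\mathbb G$ be a finite cyclic group with $h=\log|\mathbb G|\ge16$, and let $\S=[1,4]$. Encoder 1 inputs a \emph{mode} $\tau\in[1,4]$ and $(x_1,\ldots,x_5)\in\mathbb G^5$. Encoder 2 inputs $(y_1,\ldots,y_5)\in\mathbb G^5$. Let $v_i=x_i$ if $x_i=y_i$, and let $v_i$ be an erasure symbol otherwise. The output consists of $s$, $\tau$ and the symbols in the table, except that the first of these symbols is erased if $\tau=s$.
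\[
\begin{array}{c|l|c}
 s&\text{symbols}&(I_1,I_2,I_3,I_4)/h\\\hline
 1&x_1,\ y_2,\ y_3,\ v_4&(1,2,3,4)\\
 2&y_1,\ x_2,\ x_3,\ v_4&(2,1,3,4)\\
 3&x_1+y_1,\ x_2+y_2,\ v_4,\ v_5&(2,2,2,4)\\
 4&x_1+y_1,\ x_2,\ y_3&(2,2,3,3)
\end{array}
\]
The output reveals $\tau$, so the channel is not $(\X,\Y)$-symmetrizable. Put $C_1=C_2=h/2$ and $R_1=R_2=3h/2$. Then $R\in\R(p,q)$ means $(I_1,I_2,I_3,I_4)\ge(1,1,2,3)h$.

Under $p_\tau$, let the mode be $\tau$, and let the first three coordinates of both inputs be uniform and independent. Let $(x_4,x_5)=(y_4,y_5)$ be uniform and determined by $U$. The last column of the table lists the values for $p_\tau$ in a state $s\ne\tau$. If $s=\tau$, each $I_i$ drops by at most $h$. The $I_i$ are affine in $q$ because the output reveals $s$. Hence
\[
 \Delta_i(p_\tau,q)\ge h\bigl(1-q(i)-q(\tau)\bigr),
\]
so $R\in\R(p_\tau,q)$ unless $q(\tau)>1/2$. For each $q$ this exception occurs for at most one $\tau$. The uniform measure on $p_1,\ldots,p_4$ shows that $R\in\C^*(1/4)$.

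Now let $p$ be arbitrary, and choose $s$ with $\PP[\tau=s]\ge1/4$. Given $U$, the letters $x_i$ and $y_i$ are independent, with laws $P$ and $P'$, say. Since $t\log(1/t)\le1/e$, the entropy of $v_i$ given this value of $U$ is at most
\[
 \frac1e+\sum_{g\in\mathbb G}P(g)P'(g)\log\frac1{P(g)P'(g)}\le\frac3e.
\]
In state $s$ the channel is deterministic, so $I_s$ is an entropy of the output, conditional on $(Y,U)$, $(X,U)$, $U$ or nothing. Bounding it symbol by symbol gives
\[
 \Delta_s(p,\delta_s)\le-h/4+\log4+6/e<0.
\]
Thus $R\notin\C^*$.

For $C_1=C_2=0$, delete state $4$, mode $4$ and the coordinates $4$ and $5$, and take $R=(h,h)$. Then $\Delta_4=\Delta_3$ under $p_\tau$, and the same calculation gives $R\in\C^*(1/3)\setminus\C^*$. This proves part 2) of Theorem \ref{thm:quarter}.
\end{ex}

In the second example symmetrizability plays no role. The encoders need the conference to agree on a frequency hopping pattern that the adversary cannot predict.

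\begin{ex}\label{ex:hop}
Let $\X=\{\pm1\}\times\{0,1\}$ and $\Y=\S=\{\pm1\}$. Encoder 1 inputs a band $b\in\{\pm1\}$ and a data bit. The output consists of $s$, $y$ and one bit. This bit is the data bit if $b=y\ne s$, and it is uniform noise otherwise.

The output reveals $y$, so the channel is neither $\Y$- nor $(\X,\Y)$-symmetrizable. It also reveals $s$, so an $\X$-symmetrizing $\sigma(s|x)$ could not depend on $x$. Taking $s$ with $\sigma(s)>0$ and $b=y=-s$ then gives a contradiction.

Let $b=y$ be uniform and determined by $U$, and let the data bit be uniform. Then $I_1=\frac12\log2$ for all $q$. Thus $R=(\frac12\log2,0)\in\C^*$ for $C_1=C_2=0$. Consider a code with $V_1V_2\le V$, rates at least $R-\delta$ and error $\lambda$. We bound $\lambda$ in three steps.

\emph{Step 1: Most message pairs need many clean letters.} Let $\bb$ and $\y$ be the random band words of the two encoders, and let $n_\s=|\{m:b_m=y_m\ne s_m\}|$. Fix $\s$, $k$ and a transcript. Then $\y$ is fixed, there are $2^n$ possible outputs, and each has probability at most $2^{n_\s-n}$. So the success probabilities of the corresponding $j$ with $n_\s\le n(\frac12-2\delta)$ sum to at most $2^{n(1/2-2\delta)}$. As $M_1\ge2^{n(1/2-3\delta/2)}$, we obtain
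\begin{equation}\label{eq:clean}
 \PP[n_\s\le n(\tfrac12-2\delta)]\le\bar\lambda:=\lambda+V2^{-n\delta/2}\qquad\text{for all }\s.
\end{equation}
We may assume $\bar\lambda\le1/8$, since otherwise the claimed bound holds for large $n$.

\emph{Step 2: The transcript almost determines the bands.} Let $d$ be the Hamming distance divided by $n$. Since $n_\s+n_{-\s}=n(1-d(\bb,\y))$, \eqref{eq:clean} gives $\PP[d(\bb,\y)\ge4\delta]\le1/4$. Call a transcript $t$ \emph{good} if $\PP[d(\bb,\y)<4\delta\mid t]\ge1/2$. The good transcripts have total probability at least $1/2$.

Given $t$, the words $\bb$ and $\y$ are independent by (F1). So for good $t$ there is a fixed word $\y^t$ with $\PP[d(\bb,\y^t)<4\delta\mid t]\ge1/2$. Note that $n_\s\le n\,d(\bb,\s)$, and that $\langle\y^t,\s\rangle\ge12\delta n$ means $d(\y^t,\s)\le\frac12-6\delta$. The triangle inequality and \eqref{eq:clean} yield
\begin{equation}\label{eq:corr}
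 \bar\lambda\ge\frac12\sum_{t\text{ good}}\PP[t]\;\mathbf 1\{\langle\y^t,\s\rangle\ge12\delta n\}\qquad\text{for all }\s.
\end{equation}

\emph{Step 3: One state sequence attacks many transcripts.} Put $\theta=80\delta\le1$ and $\ell=\lfloor\theta^{-2}\rfloor$. Let $B$ consist of the $\ell$ most probable good transcripts, or of all of them if there are fewer. Then $\PP[B]\ge\frac12(1\wedge(\ell/V))$. Draw independent uniform signs $\xi_t$, $t\in B$. Given the signs, draw the states $S_m\in\{\pm1\}$ independently with means $\sin(\theta\sum_{t\in B}\xi_ty^t_m)$.

Fix $t\in B$ and put $\psi_m=\theta\sum_{t'\ne t}\xi_{t'}y_m^{t'}$. The addition formula for the sine gives
\[
 \frac1n\EE[\langle\y^t,\mathbf S\rangle\mid\xi]=F'\cos\theta+\xi_tF\sin\theta,\qquad
 F'=\frac1n\sum_my_m^t\sin\psi_m,\quad F=\frac1n\sum_m\cos\psi_m.
\]
We have $F\le1$ and $\EE F=(\cos\theta)^{|B|-1}\ge1-\ell\theta^2/2\ge1/2$. Hence $\PP[F\ge1/4]\ge1/3$. Reversing all signs preserves $F$ and reverses $F'$, and $\xi_t$ is independent of $(F,F')$. So with probability at least $1/12$ we have $F\ge1/4$, $F'\ge0$ and $\xi_t=1$. The conditional mean is then at least $\frac14\sin\theta\ge16\delta$.

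By Chebyshev's inequality, $\PP[\langle\y^t,\mathbf S\rangle\ge12\delta n]\ge1/24$ for large $n$. Averaging \eqref{eq:corr} over $\mathbf S$ gives
\[
 \bar\lambda\ge\frac1{96}\Bigl(1\wedge\frac\ell V\Bigr)\ge\frac1{96}\Bigl(1\wedge\frac1{12800\,\delta^2V}\Bigr).
\]
As $\bar\lambda-\lambda\to0$, this proves part 3) of Theorem \ref{thm:bits}.
\end{ex}

Lemma \ref{lem:subset} also applies to mixed MACs. There a matrix $W'$ is drawn once from a measure $w$, the error is averaged over $w$, and there is no conference. Han and Yagi \cite{HY} show that the $\lambda$-capacity region contains the closure of the set of $R$ for which a single input distribution $p$ has $w\{W':R\notin\R(p,W')\}\le\lambda$. They leave the region open for $0<\lambda<1$. We show that their inner bound is tight, leaving cost constraints aside.

Let $R$ be $\lambda$-achievable and let $\eta>0$ be small. Split the matrices into finitely many cells on which every $\Delta(p,\cdot)$ varies by at most $\eta$. Take a long code with rates at least $R-\eta/4$ and error at most $\lambda+\eta$. By sampling from $w$ and Chebyshev's inequality, there are $W'_1,\ldots,W'_r$ with mean error at most $\lambda+2\eta$ and with cell frequencies within total variation $\eta$ of $w$. Here $r$ does not depend on the code. Sort the message pairs as in Section \ref{sec:randconv}, with $\alpha=\eta2^{-r}$. Some class $A$ of probability at least $\alpha$ has $\pi(\omega,W'_i)\ge\alpha$ for at least $(1-\lambda-4\eta)r$ indices $i$. By Lemma \ref{lem:subset},
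\[
 w\{W':\Delta(p_A,W')\ge-2\eta\}\ge1-\lambda-5\eta.
\]
The sets of $p$ satisfying this inequality are closed and shrink as $\eta\downarrow0$. A common element has $w\{W':R\notin\R(p,W')\}\le\lambda$. By \eqref{eq:cont}, it can be replaced by a finitely supported one at an arbitrarily small loss of rate.

Two regimes of the AV-MAC are not settled exactly here. For $(\X,\Y)$-symmetrizable channels and $\lambda\ge L/(L+1)\ge1/2$, Theorem \ref{thm:det} only gives an inner and an outer bound. For a bounded conference and $\lambda>0$, we have the estimates of Theorem \ref{thm:bits} but no formula for the region.

\appendix

We prove Lemma \ref{lem:subset}. Put $a=\log(1/\alpha)$, and let $T$ consist of $G$ and the transcript. From now on, $\Omega$ has its original law conditioned on $A$. The divergence of this law from the original one is at most $a$. Under the original law the messages are uniform, and they are independent given $T$ by (F1). The chain rule for divergence therefore gives
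\begin{equation}\label{eq:ent}
 H(J|G,K)\ge\log M_1-a,\quad H(K|G,J)\ge\log M_2-a,\quad H(J,K|G)\ge\log (M_1M_2)-a,
\end{equation}
and $I(J;K|T)\le a$. Hence the codewords satisfy $I(X^n;Y^n|T)\le a$.

\emph{Wringing.} For any random variable $D$ and any $m$,
\[
 I(X^n;Y^n|D)\ge I(X_m;Y_m|D)+I(X^n;Y^n|D,X_m,Y_m).
\]
Start with $D=T$. As long as some $m$ has $I(X_m;Y_m|D)>n^{-1/2}$, append $(X_m,Y_m)$ to $D$. This stops after at most $a\sqrt n$ steps. Let $\mathsf m$ be uniform on $[1,n]$ and independent of everything else. Put $U=(D,\mathsf m)$, $X=X_{\mathsf m}$ and $Y=Y_{\mathsf m}$. Then
\begin{equation}\label{eq:wring}
 I(X;Y|U)\le n^{-1/2}.
\end{equation}
Let $p_A$ be the law of the random pair $(P_{X|U},P_{Y|U})$. It depends only on the code and on $A$.

\emph{Change of measure.} Let $W'$ be as in the lemma. Given $\Omega=\omega$, let $Z^n$ be the output of the memoryless channel $W'$ conditioned on correct decoding. This leaves the law of $\Omega$ unchanged and makes $(J,K)$ a function of $(G,Z^n)$. For each $\omega$, the divergence of the conditioned output law from the unconditioned one is at most $a$. Put $Z=Z_{\mathsf m}$ and $O=(\Omega,\mathsf m,Z_1,\ldots,Z_{\mathsf m-1})$. By the chain rule, the expected divergence of $P_{Z|O}$ from $W'(\cdot|X,Y)$ is at most $a/n$.

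By Pinsker's inequality, the law of $(O,Z)$ is within total variation $\sqrt{a/n}$ of $P_OW'$. Together with \eqref{eq:wring}, this shows that the law of $(U,X,Y,Z)$ is within $\sqrt{a/n}+n^{-1/4}$ of $P_UP_{X|U}P_{Y|U}W'$.

If two joint laws are at total variation distance $t$, the corresponding conditional entropies of $Z$ differ by at most $h_2(t)+t\log|\Z|$, where $h_2$ is the binary entropy. This holds whatever the alphabet of the conditioning variable. To see it, couple the laws optimally and condition on whether the coupling succeeds. It follows that
\begin{equation}\label{eq:single}
\begin{aligned}
 H(Z|Y,U)-H(Z|O)&=I_1(p_A,W')+o(1),&\quad H(Z|X,U)-H(Z|O)&=I_2(p_A,W')+o(1),\\
 H(Z|U)-H(Z|O)&=I_3(p_A,W')+o(1),& H(Z)-H(Z|O)&=I_4(p_A,W')+o(1).
\end{aligned}
\end{equation}
The error terms are bounded in terms of $n$, $\alpha$ and $|\Z|$ alone.

\emph{Single-letter bounds.} By (F2), $H(D|G,K)\le\log V_1+a\sqrt n\log(|\X||\Y|)$. The word $Y^n$ is a function of $(D,K)$, and $H(Z^n|\Omega)=nH(Z|O)$. Hence
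\begin{align*}
 H(J|G,K)&\le H(D|G,K)+H(J|D,K)\\
 &=H(D|G,K)+H(Z^n|D,K)-H(Z^n|\Omega)\\
 &\le\log V_1+a\sqrt n\log(|\X||\Y|)+n\bigl(H(Z|Y,U)-H(Z|O)\bigr).
\end{align*}
With \eqref{eq:ent} and \eqref{eq:single}, this is the first inequality of the lemma. The second follows by exchanging the encoders. The third follows from
\begin{align*}
 H(J,K|G)&\le H(D|G)+H(Z^n|D)-H(Z^n|\Omega)\\
 &\le\log(V_1V_2)+a\sqrt n\log(|\X||\Y|)+n\bigl(H(Z|U)-H(Z|O)\bigr).
\end{align*}
The fourth follows from $H(J,K|G)=H(Z^n|G)-H(Z^n|\Omega)\le n\bigl(H(Z)-H(Z|O)\bigr)$. This proves the lemma.

\end{document}
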